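# SHARP REGULARITY AND MULTIFRACTAL SPECTRUM OF THE EXIT DENSITY OF STABLE SUPER-BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

We determine the regularity of the density of the exit measure of super-Brownian motion with $(1+\beta)$-stable branching from a $C^2$ domain, in every dimension where this density exists. The density has a lower semicontinuous version. One integral test gives both its exact modulus of continuity when $d=2$ and the exact growth of its local averages when $d\ge3$. We also find its critical integrability exponent, the Besov spaces that contain it, and its multifractal spectrum on the set where it is positive.

## 1. Introduction and statement of results

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded $C^2$ domain, with surface measure $\sigma$ and Poisson kernel $P$. Fix $\beta\in(0,1)$. We consider super-Brownian motion $X$ in $D$ with branching mechanism $u^{1+\beta}$, started from a finite measure $\mu$ with compact support in $D$. Its exit measure $X^D$ is absolutely continuous exactly when
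$$d<1+2/\beta$$
(see [1, 21]), and we assume this throughout. Le Gall and Mytnik [17] represented the density as a stochastic integral $\overline X^D(y)$ and proved a dichotomy. If $d=2$, the density has a continuous version. If $d\ge3$, it is essentially unbounded on every open set charged by $X^D$. Our purpose is to give both alternatives their optimal form.

Put $m=d-1$, $\alpha=1+\beta$, and
$$\eta_c=\frac2\alpha-m,\qquad \bar\eta=\frac{m+2}\alpha-m,\qquad s(p)=\eta_c+\frac m{p\vee\alpha}\quad(1\le p\le\infty).$$
Then $0<\bar\eta<2$. We have $0<\eta_c<1$ if $d=2$, and $-m<\eta_c<0$ if $d\ge3$. In the latter case $s$ vanishes at
$$p_c=\frac{m\alpha}{m\alpha-2}>\alpha .$$

Our first result says that one half of continuity survives in all dimensions.

**THEOREM 1.1.** *The process $\overline X^D$ has a modification $f:\partial D\to[0,\infty]$ with lower semicontinuous sample paths. If $d=2$, this modification is finite and continuous.*

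In particular $\mathcal O=\{f>0\}$ is open, and an open set is charged by $X^D$ if and only if it meets $\mathcal O$. For an open set $U\subset\partial D$, define
$$W_U(r)=\begin{cases}\sup\{|f(y)-f(z)|:y,z\in U,\ |y-z|\le r\},& d=2,\\[2pt] \sup_{y\in U}r^{-m}X^D(B(y,r)),& d\ge3.\end{cases}$$

**THEOREM 1.2 (Integral test).** *Let $\ell$ be positive and continuous on $(0,1]$, and slowly varying at $0$. Almost surely, for every open $U$ with $X^D(U)>0$,*
$$\limsup_{r\to0}\frac{W_U(r)}{r^{\eta_c}\ell(r)}=\begin{cases}0,&\text{if }\int_0^1 r^{-1}\ell(r)^{-\alpha}\,dr<\infty,\\ \infty,&\text{otherwise.}\end{cases}$$
*If $d\ge3$, then a.s. $f\in L^p(\sigma)$ for all $p<p_c$, whereas $f$ is not even in weak $L^{p_c}(U)$ for any such $U$.*

For example, when $d=2$ the function $r^{(1-\beta)/(1+\beta)}|\log r|^b$ is a modulus of continuity of $f$, on $\{X^D\ne0\}$, if and only if $b>1/(1+\beta)$.

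The next two theorems involve exponents that may exceed $1$, and on a $C^2$ boundary the Poisson kernel need not be that smooth. We therefore fix $x_0\in D$ and use the density with respect to harmonic measure,
$$F=f/P(x_0,\cdot).$$
A *chart* is a parametrization $\Phi:V\to\partial D$ of a piece of the boundary as a $C^2$ graph over an open cube $V\subset\mathbb R^m$.

**THEOREM 1.3 (Besov regularity).** *Let $\Phi$ be a chart and $\chi\in C_c^\infty(V)$. Almost surely, for all $s\in\mathbb R$ and $p,q\in[1,\infty]$, the function $\chi\cdot(F\circ\Phi)$ belongs to $B^s_{p,q}(\mathbb R^m)$ if*
$$s<s(p),\qquad\text{or}\qquad s=s(p),\ p<\alpha,\ q=\infty.$$
*If $X^D$ charges $\Phi(\{\chi\neq0\})$, it belongs to no other space of this scale.*

To measure the pointwise regularity of an unbounded function we follow Calderón and Zygmund [6]. Let $h_p(y)$ be the supremum of all $\eta<2$ for which some affine function $a$ satisfies
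$$\Big(r^{-m}\int_{B(y,r)\cap\partial D}|F-a|^p\,d\sigma\Big)^{1/p}=O(r^\eta),\qquad r\to0,$$
with the usual convention for $p=\infty$. This exponent is nonincreasing in $p$. Call $p\in[1,\infty]$ *admissible* if $s(p)>0$. For $d\geq3$ this means $p<p_c$. For $d=2$ every $p$ is admissible, and $h_\infty$ is the pointwise Hölder exponent, truncated at $2$. Set
$$\Delta(\eta)=(1+\beta)(\eta-\eta_c).$$

**THEOREM 1.4 (Multifractal spectrum).** *Almost surely, the following holds for every admissible $p$.*

(a) *We have $h_p\ge\eta_c$ everywhere on $\partial D$, and $h_p\le\bar\eta$ everywhere on $\mathcal O$.*

(b) *For every open $U$ with $X^D(U)>0$ and every $\eta\in[\eta_c,\bar\eta]$, the set $\{y\in U:h_p(y)=\eta\}$ is nonempty and has Hausdorff dimension $\Delta(\eta)$.*

*Moreover, for each fixed $y$, we have $h_p(y)=\bar\eta$ a.s. on $\{f(y)>0\}$.*

**REMARK 1.1.** The positive function $P(x_0,\cdot)$ is Hölder continuous of every order below $1$. So $f$ may replace $F$ in Theorem 1.3 for $0<s<1$, and in Theorem 1.4(b) for $\eta<1$. If $D$ is $C^3$, the same is true for $0<s<2$ and for all $\eta$.

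We know of no earlier refinement of the dichotomy of [17] for exit measures. The closest results concern the density of $X_t$ at a fixed time. There the dichotomy is due to Mytnik and Perkins [19]. In dimension one, Fleischmann, Mytnik and Wachtel [12, 13] found the optimal local Hölder index and studied the index at a fixed point. Mytnik and Wachtel [20] obtained the spectrum for each fixed $\eta\in[\eta_c,\bar\eta)\setminus\{1\}$, with exponents that for Brownian motion equal ours at $d=2$. Balança and Mytnik [4] studied the points of large mass of $X_t$. These papers suggest the form of our spectrum. Theorem 1.4 includes the values $1$ and $\bar\eta$, holds for all $\eta$ simultaneously, and covers unbounded densities. Our statements concern the exit measure only.

Our proofs use wavelet coefficients, as was done for stable fields in [2] and for Lévy noises in [3]. The link between these coefficients and $h_p$ follows Jaffard and Mélot [15]. The main difficulty identified in [20] is that large jumps may compensate each other. We avoid it by working with Poisson clusters, whose tails we obtain from the log-Laplace equation with imaginary boundary data.

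**REMARK 1.2.** We do not determine the spectrum above $\bar\eta$. By Theorem 1.4(a), such exponents occur only at zeros of $f$. See [14] for an exponent of this kind at the edge of the support of one-dimensional local time.

The letters $c,C$ denote positive constants that may change from line to line. We write $\|\zeta\|_{\alpha,\infty}=\sup_t t\,\mathbb P(|\zeta|>t)^{1/\alpha}$. Since $\alpha>1$, this quantity is equivalent to a norm and dominates $c\,\mathbb E|\zeta|$.

Section 2 contains the basic estimates. Section 3 constructs $f$, and Section 4 studies its wavelet coefficients. Sections 5, 6 and 7 prove Theorems 1.2, 1.3 and 1.4. Some bounds on Green potentials are proved in the Appendix.

## 2. Preliminaries

### 2.1. Kernel estimates

Let $\rho(x)=\operatorname{dist}(x,D^c)$ and let $G$ be the Green function of Brownian motion in $D$. We also write $G$ and $P$ for the corresponding integral operators. We use the classical bounds [7, 22, 23]
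$$G(x,w)=G(w,x)\le C\min\{\rho(w)|x-w|^{1-d},\ \rho(x)\rho(w)|x-w|^{-d}\},\tag{2.1}$$
$$c\rho(x)|x-y|^{-d}\le P(x,y)\le C\rho(x)|x-y|^{-d}.\tag{2.2}$$
The Martin kernel $K(x,y)=P(x,y)/P(x_0,y)$ also satisfies (2.2).

Set $D_n=\{\rho>2^{-n}\}$. For $n\ge n_0$, these are $C^2$ domains that contain $\operatorname{supp}\mu$ and satisfy interior and exterior ball conditions with a common radius. So (2.2) holds in $D_n$ with constants independent of $n$.

Fix once and for all $\theta\in(\bar\eta\vee1,2)$.

**LEMMA 2.1.** *Let $x\in D$, $z\in\partial D$ and $r=|x-z|$. There is an affine function $a$ with $|\nabla a|\le Cr^{-d}$ such that*
$$|K(x,y)-a(y)|\le Cr^{-m-\theta}|y-z|^\theta,\qquad y\in\partial D\cap B(z,cr).$$
*In particular, $K(x,\cdot)$ is Lipschitz with constant $C\rho(x)^{-d}$.*

PROOF. We use Theorem 1.1 of De Silva and Savin [8]. It states that if $u>0$ and $v$ are harmonic in the unit-ball portion of a normalized $C^{1,\theta-1}$ graph domain, both vanish on the graph, and $u=1$ at a reference interior point, then $v/u$ has $C^{1,\theta-1}$ norm at most $C\|v\|_\infty$ in the half-size ball.

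Apply this, after scaling, in $D\cap B(z,2cr)$, to $v=G(x,\cdot)$ and a multiple of $G(x_0,\cdot)$. We have $v\le Cr^{2-d}$ by (2.1), and $G(x_0,\cdot)\ge c'r$ at the reference point by Hopf's lemma. So the rescaled norm of $G(x,\cdot)/G(x_0,\cdot)$ is at most $Cr^{-m}$. The boundary value of this ratio is $K(x,\cdot)$. The last assertion follows from the first and (2.2). $\square$

**LEMMA 2.2.** *Let $z\in\partial D$, $0<R<1$, and $b(w)=R/(R+|w-z|)$.*

(a) *$G(|\cdot-z|^{-m\alpha})(x)\le C\rho(x)|x-z|^{1-m\alpha}$.*

(b) *If $\gamma>d+1$, then $G(b^\gamma)(x)\le CR^{m+2}\rho(x)(R+|x-z|)^{-d}$.*

(c) *If $L\ge1$ and $x\in D\cap B(z,LR)$, then*
$$G(1_{B(z,2LR)})(x)+G(b^{m\alpha})(x)\le CL^2R^2,\qquad G(b^{m\alpha}1_{B(z,2LR)^c})(x)\le C\rho(x)RL^{1-m\alpha}.$$

The proof is given in the Appendix.

### 2.2. Exit measures and clusters

We recall some facts from [10] and Chapter 4 of [9]. Let $\nu$ be finite with compact support in $D$, and let $\mathbb P_\nu$ be the law of the process started from $\nu$. For bounded $\phi\ge0$,
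$$\mathbb E_\nu\big[e^{-\langle X^D,\phi\rangle}\big]=e^{-\langle\nu,v\rangle},\qquad v+G(v^\alpha)=P\phi,\quad v\geq0,\tag{2.3}$$
and $\mathbb E_\nu\langle X^D,\phi\rangle=\langle\nu,P\phi\rangle$. The same holds with $D_n$ in place of $D$.

There are finite measures $\mathbb N_x$ on the set of nonzero measures $Y$ on $\partial D$, with total mass locally bounded in $x$, such that $v(x)=\mathbb N_x(1-e^{-\langle Y,\phi\rangle})$ and $\mathbb N_x\langle Y,\phi\rangle=P\phi(x)$. Under $\mathbb P_\nu$, the measure $X^D$ is distributed as the sum of the atoms, called clusters, of a Poisson measure with intensity $\int\nu(dx)\mathbb N_x$.

We work under $\mathbb P=\mathbb P_\mu$. Let $X^n$ be the exit measure from $D_n$, and let $\mathcal G_n$ be generated by $X^{n_0},\dots,X^n$. By the Markov property ([10], Theorem I.1.3), given $\mathcal G_n$ the measures $X^k$, $k>n$, and $X^D$ have their law under $\mathbb P_{X^n}$. In particular $Z_n=\langle X^n,1\rangle$ is a nonnegative martingale, so $Z_*=\sup_nZ_n<\infty$ a.s.

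### 2.3. Tail estimates

**LEMMA 2.3.** *For $\phi\in C(\partial D)$ and $t>0$,*
$$\mathbb P_\nu\big(|\langle X^D,\phi\rangle-\langle\nu,P\phi\rangle|>t\big)\le Ct^{-\alpha}\langle\nu,G(|P\phi|^\alpha)\rangle,$$
$$\mathbb N_x(|\langle Y,\phi\rangle|>t)\le Ct^{-\alpha}G(|P\phi|^\alpha)(x).$$

PROOF. Put $h=P\phi$ and $H=\langle\nu,G(|h|^\alpha)\rangle$. By Theorem 1.1(i) of [17], $\langle X^D,\phi\rangle-\langle\nu,h\rangle$ is the compensated sum of the quantities $rh(x)$ over the jumps $r\delta_x$ of $X$. The compensator of the jumps is $c\,r^{-1-\alpha}dr\,X_s(dx)\,ds$, and the mean of $\int X_s\,ds$ has density $\int\nu(dw)G(w,\cdot)$.

Hence the compensated sum over $\{r|h(x)|\le t\}$ has second moment at most $Ct^{2-\alpha}H$. The compensated sum over the complement has first absolute moment at most $Ct^{1-\alpha}H$. This proves the first bound.

For the second, use the first with $\nu=\varepsilon\delta_x$ and $t/2$. Restrict to the event that there is exactly one cluster, divide by $\varepsilon$, and let $\varepsilon\to0$. $\square$

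We need a converse for localized test functions of either sign. Let $\mathcal T(z,R,A)$ be the set of functions $\phi$ on $\partial D$, supported in $B(z,AR)$, such that
$$A^{-1}\le\|\phi\|_\infty\le A,\qquad|\phi(y)-\phi(y')|\le A(|y-y'|/R)^{1/2}.$$

**LEMMA 2.4.** *Fix $A$. Let $R$ be small, $z\in\partial D$, $\phi\in\mathcal T(z,R,A)$, $\rho(x)=R$ and $|x-z|<3R$. Then, with constants depending only on $A$, $D$ and $\beta$,*
$$cR^2\lambda^\alpha\le\mathbb N_x\big(1-\cos(\lambda\langle Y,\phi\rangle)\big)\le CR^2\lambda^\alpha,\qquad0<\lambda\le cR^{-2/\beta},\tag{2.4}$$
$$\mathbb N_x(|\langle Y,\phi\rangle|>t)\ge cR^2t^{-\alpha},\qquad t\ge CR^{2/\beta}.\tag{2.5}$$

PROOF. For $\operatorname{Re}\zeta_1,\operatorname{Re}\zeta_2>0$, the quantity $\mathbb N_w(1-e^{-\langle Y,\zeta_1\phi^++\zeta_2\phi^-\rangle})$ is holomorphic in $(\zeta_1,\zeta_2)$, has positive real part, and is bounded in $w$. So the integral equation in (2.3) extends to these data by analytic continuation, with the principal branch of the power. Let $(\zeta_1,\zeta_2)\to(-i\lambda,i\lambda)$. We find that $v(w)=\mathbb N_w(1-e^{i\lambda\langle Y,\phi\rangle})$ satisfies
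$$v+G(v^\alpha)=v_0,\qquad v_0=-i\lambda P\phi.$$
Both $v$ and $v_0$ take values in the closed right half-plane. By (2.2), their moduli are at most $\lambda P|\phi|\le C\lambda b^m$.

Let $L\ge3$. On $B(z,2LR)$, Lemma 2.2(c) gives $|v-v_0|\le C\lambda^\alpha L^2R^2$, and hence $|v^\alpha-v_0^\alpha|\le C\lambda^{\alpha+\beta}L^2R^2$. Outside this ball we use $|v^\alpha-v_0^\alpha|\le C\lambda^\alpha b^{m\alpha}$. Now
$$\operatorname{Re}v=-\operatorname{Re}G(v^\alpha),\qquad-\operatorname{Re}v_0^\alpha=|\cos(\pi\alpha/2)|\,\lambda^\alpha|P\phi|^\alpha.$$
A second use of Lemma 2.2(c) therefore yields
$$\Big|\operatorname{Re}v(x)-|\cos(\pi\alpha/2)|\,\lambda^\alpha G(|P\phi|^\alpha)(x)\Big|\le C\lambda^\alpha R^2\big(L^{1-m\alpha}+L^4\lambda^\beta R^2\big).\tag{2.6}$$

The same lemma gives $G(|P\phi|^\alpha)(x)\le CR^2$. For a lower bound, choose $z'$ with $|\phi(z')|\ge1/A$. By (2.2), $|P\phi(w)-\phi(z')|\le C(|w-z'|/R)^{1/2}$. Thus $|P\phi|\ge1/(2A)$ on a ball of radius $cR$ that lies at distance at least $cR$ from $\partial D$ and at most $CR$ from $x$. On this ball $G(x,\cdot)\ge cR^{2-d}$, by Harnack's inequality. So $G(|P\phi|^\alpha)(x)\ge cR^2$. Since $m\alpha>1$, we obtain (2.4) from (2.6) by taking $L$ large and then $\lambda^\beta R^2$ small.

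Write $\Psi(\lambda)$ for the middle term of (2.4) and $\zeta=\langle Y,\phi\rangle$. For $t\ge CR^{2/\beta}$,
$$\mathbb N_x(\zeta^2;|\zeta|\le t)\le Ct^2\Psi(1/t)\le CR^2t^{2-\alpha}.$$
Therefore, for $0<\varepsilon<1$,
$$c\varepsilon^\alpha R^2t^{-\alpha}\le\Psi(\varepsilon/t)\le C\varepsilon^2R^2t^{-\alpha}+2\mathbb N_x(|\zeta|>t).$$
A small fixed $\varepsilon$ gives (2.5). $\square$

## 3. Lower semicontinuity of the density

For $y\in\partial D$, set
$$F_n(y)=\langle X^n,K(\cdot,y)\rangle,\qquad M_n(y)=2^{nm}X^n(B(y,3\cdot2^{-n})).$$

**PROPOSITION 3.1.** *Almost surely, $F_n(y)$ converges in $[0,\infty]$ for every $y$, and the limit $F$ is lower semicontinuous. Almost surely, for every compact $H\subset\{F>0\}$,*
$$\liminf_{n\to\infty}\ \inf_{y\in H}M_n(y)>0.\tag{3.1}$$
*The process $f=P(x_0,\cdot)F$ is a modification of $\overline X^D$, and $X^D$ is measurable for the completion $\mathcal G_\infty$ of $\bigvee_n\mathcal G_n$.*

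PROOF. Let $R=2^{-n}$ and $\kappa=(2-m\beta)/(2d)\in(0,1/2)$. For $x\in\partial D_n$, Lemma 2.2(a) and (2.2) give
$$G(K(\cdot,y)^\alpha)(x)\le CR|x-y|^{-d}|x-y|^{2-m\beta}\le CR^\kappa(K(x,y)+1).\tag{3.2}$$
For the last step, distinguish whether or not $|x-y|\le R^{1/(2d)}$.

Let $h$ be either $K(\cdot,y)$ or the harmonic function in $D_{n+1}$ with boundary data $R^{-m}1_{B(y,R)}$. In both cases $h\le CK(\cdot,y)$ in $D_{n+1}$, by (2.2) and the maximum principle. Also $h\ge cK(\cdot,y)$ on $\partial D_n$, by (2.2) applied in $D_{n+1}$.

By (2.3) in $D_{n+1}$, we have $\mathbb E[e^{-\lambda\langle X^{n+1},h\rangle}\mid\mathcal G_n]=e^{-\langle X^n,v\rangle}$ with
$$v\ge\lambda h-C\lambda^\alpha G(K(\cdot,y)^\alpha).$$
Take $\lambda=R^{-\kappa/2}$. Then (3.2) and Markov's inequality show that
$$\langle X^{n+1},h\rangle\ge\langle X^n,h\rangle-CR^{\kappa/2}(F_n(y)+Z_n)-R^{\kappa/4}$$
outside an event of probability at most $\exp(-R^{-\kappa/4})$.

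By the Borel–Cantelli lemma, this holds for all large $n$ and all $y$ in a fixed $R^{d+1}$-net of $\partial D$ of cardinality $O(R^{-m(d+1)})$. Moving $y$ by $R^{d+1}$ changes $F_n$ and $F_{n+1}$ by at most $CRZ_*$, by Lemma 2.1. Put $\varepsilon_n=2^{-\kappa n/5}$. We conclude that a.s., for all large $n$ and all $y\in\partial D$,
$$1+F_{n+1}(y)\ge(1-\varepsilon_n)(1+F_n(y)),\qquad M_{n+1}(y)\ge cF_n(y)-\varepsilon_n(1+F_n(y)).\tag{3.3}$$

So the continuous functions $(1+F_n)\prod_{k\ge n}(1-\varepsilon_k)$ eventually increase with $n$. This gives the existence and the lower semicontinuity of $F$. By compactness, one of these functions exceeds some $1+\delta>1$ on $H$. Then $F_n\ge\delta$ on $H$ from that index on, and (3.1) follows from (3.3).

For continuous $\phi$, we have $\mathbb E[\langle X^D,\phi\rangle\mid\mathcal G_n]=\langle X^n,P\phi\rangle$. Since $G1\le C\rho$, Lemma 2.3 shows that this converges in probability to $\langle X^D,\phi\rangle$. Hence $X^D$ is $\mathcal G_\infty$-measurable. Finally, $\overline X^D$ is a density of $X^D$ and $y\mapsto\overline X^D(y)$ is continuous in $L^1(\mathbb P)$, by Theorem 1.1(ii) of [17]. Letting $\phi\,d\sigma$ approximate $\delta_y$, we see that $\overline X^D(y)$ is $\mathcal G_\infty$-measurable and that
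$$\mathbb E[\overline X^D(y)\mid\mathcal G_n]=P(x_0,y)F_n(y).$$
Martingale convergence completes the proof. $\square$

This proves the first assertion of Theorem 1.1. The second is proved in Section 5.

## 4. Wavelet coefficients of the density

Fix a chart $\Phi$ and put $g=F\circ\Phi$. By a *cube* we mean a nondegenerate closed cube $J\subset V$ with rational vertices. Finitely many charts cover $\partial D$ and there are countably many cubes, so it suffices to prove almost sure statements for one $J$. Constants may depend on $J$, and levels $n$ are assumed large enough in terms of $J$.

We use an orthogonal basis of compactly supported $C^{d+2}$ wavelets $\psi^{(i)}$ on $\mathbb R^m$, orthogonal to polynomials of degree at most $d+1$ (see [18]). For $I=(n,k,i)$, write
$$R=2^{-n},\quad u_I=Rk,\quad z_I=\Phi(u_I),\quad\psi_I(u)=\psi^{(i)}(2^nu-k),\quad c_I=2^{nm}\int g\psi_I.$$
Let $\Lambda_n(J)$ be the set of indices of level $n$ with $u_I\in J$. If $J$ lies in the interior of a cube $J'$, then near $J$ we have, in $L^1$,
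$$g=g_0+\sum_{n\ge n_1}g_n,\qquad g_n=\sum_{I\in\Lambda_n(J')}c_I\psi_I.\tag{4.1}$$
Here $g_0$ is a finite combination of scaling functions, with $C^{d+2}$ norm at most $C\langle X^D,1\rangle$.

Let $\varpi$ be the density of the harmonic measure $P(x_0,\cdot)\,d\sigma$ in the chart. It is positive and locally $\frac12$-Hölder. Define $\phi_I$ by $\phi_I\circ\Phi=\psi_I/\varpi$, extended by zero. Then $\phi_I\in\mathcal T(z_I,R,A)$ for a fixed $A$. Set
$$\xi_I(Y)=R^{-(m+2)/\alpha}\langle Y,\phi_I\rangle,\qquad\xi_I=\xi_I(X^D)=2^{n\bar\eta}c_I,\qquad\xi_I^k=\mathbb E[\xi_I\mid\mathcal G_k].$$

### 4.1. Upper bounds

We have $P\phi_I(x)=\int K(x,\Phi(u))\psi_I(u)\,du$. An affine function composed with $\Phi$ is affine up to an error of second order. So Lemma 2.1 and the vanishing moments give
$$|P\phi_I(x)|\le C\Big(\frac R{R+|x-z_I|}\Big)^{m+\theta}.\tag{4.2}$$
(For $|x-z_I|\le CR$, use $|P\phi_I|\le A$.) Since $\theta>\bar\eta$, we have $(m+\theta)\alpha>d+1$, and Lemma 2.2(b) applies. Put
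$$\Gamma_I(x)=\rho(x)(R+|x-z_I|)^{-d}.$$
Lemma 2.3 then yields
$$\mathbb P(|\xi_I-\xi_I^k|>t\mid\mathcal G_k)\le Ct^{-\alpha}\langle X^k,\Gamma_I\rangle,\qquad\mathbb N_x(|\xi_I(Y)|>t)\le Ct^{-\alpha}\Gamma_I(x).\tag{4.3}$$
Comparison with an integral over $\mathbb R^m$ shows that, for $\gamma>m/d$,
$$R^m\sum_{I\in\Lambda_n(J)}\Gamma_I(x)^\gamma\le C\rho(x)^\gamma(\rho(x)\vee R)^{m-d\gamma}.\tag{4.4}$$

**LEMMA 4.1.** *For $p\in(\alpha,\infty]$ and $\Sigma\subset\Lambda_n(J)$,*
$$\Big\|\Big(\sum_{I\in\Sigma}|c_I|^p\Big)^{1/p}\Big\|_{\alpha,\infty}\le C_p|\Sigma|^{1/\alpha}2^{-n\bar\eta}.$$

PROOF. Since $\operatorname{supp}\mu$ is at positive distance from $\partial D$, (4.2) gives $|\mathbb E\xi_I|\le CR^{\theta-\bar\eta}\le C$, and $\langle\mu,\Gamma_I\rangle\le C$. By Lemma 2.3, $\mathbb P(|\xi_I|>t)\le Ct^{-\alpha}$. For finite $p$ it follows that
$$\mathbb P\Big(\sum_\Sigma|\xi_I|^p>t^p\Big)\le\sum_\Sigma\Big(\mathbb P(|\xi_I|>t)+t^{-p}\,\mathbb E[|\xi_I|^p;|\xi_I|\le t]\Big)\le C_p|\Sigma|t^{-\alpha}.$$
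For $p=\infty$, a union bound suffices. $\square$

In particular, the quantities $S_n(p)=(2^{-nm}\sum_{I\in\Lambda_n(J)}|c_I|^p)^{1/p}$, with $S_n(\infty)=\max_{\Lambda_n(J)}|c_I|$, satisfy
$$\|S_n(p)\|_{\alpha,\infty}\le C_p2^{-ns(p)},\qquad\alpha<p\le\infty.\tag{4.5}$$

### 4.2. Lower bounds

For $\delta>0$, define
$$E_n=\Big\{\inf_{\Phi(J)}M_n\ge\delta\Big\}\in\mathcal G_n,\qquad E=\liminf_nE_n.$$
By (3.1), as $\delta\downarrow0$ the events $E$ cover $\{\Phi(J)\subset\mathcal O\}$, up to a null set. It is therefore enough to prove lower bounds on $E$, for fixed $\delta$. Constants may now depend on $\delta$.

**LEMMA 4.2.** *For large $n$, $\Sigma\subset\Lambda_n(J)$ and $t\ge1$, we have on $E_n$*
$$\mathbb P\Big(\max_{I\in\Sigma}|\xi_I|>t\ \Big|\ \mathcal G_n\Big)\ge c\min(1,|\Sigma|t^{-\alpha}).$$

PROOF. Consider the seminorm $\|Y\|=\max_\Sigma|\xi_I(Y)|$ and the cluster intensity $Q=\int X^n(dx)\mathbb N_x$. Since $(m+2)/\alpha<2/\beta$, we may apply (2.5) at the threshold $2tR^{(m+2)/\alpha}$. The balls $B(z_I,3R)$ have bounded overlap, so on $E_n$
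$$\Lambda:=Q(\|Y\|>2t)\ge ct^{-\alpha}R^{-m}X^n\Big(\bigcup_\Sigma B(z_I,3R)\Big)\ge c|\Sigma|t^{-\alpha}.$$
Write $Q=Q_1+Q_2$, where $Q_1$ has mass $\Lambda\wedge1$ and is carried by $\{\|Y\|>2t\}$. Split the Poisson measure accordingly into independent parts, and let $Y_2$ be the sum of the second part.

If $\|Y_2\|>t$, then $\|X^D\|>t$ whenever the first part is empty. If $\|Y_2\|\le t$, then $\|X^D\|>t$ whenever the first part has exactly one atom. Each of these two events has probability at least $(\Lambda\wedge1)/e$. $\square$

We will combine this lemma with the following form of Lévy's zero–one law. If $A_n\in\mathcal G_\infty$, then
$$\text{infinitely many }A_n\text{ occur, a.s. on }\Big\{\limsup_n\mathbb P(A_n\mid\mathcal G_n)>0\Big\}.\tag{4.6}$$
Indeed, for each $N$, the conditional probability of $\bigcup_{k\ge N}A_k$ given $\mathcal G_n$ converges to the indicator of this event.

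## 5. The integral test

Put $\ell_n=\ell(2^{-n})$ and
$$T_n=2^{n\eta_c}S_n(\infty)=R^{m/\alpha}\max_{\Lambda_n(J)}|\xi_I|.$$
By slow variation, the integral in Theorem 1.2 converges if and only if $\sum\ell_n^{-\alpha}$ does.

**LEMMA 5.1.** *If $\sum\ell_n^{-\alpha}<\infty$, then $T_n/\ell_n\to0$ a.s. Otherwise, $\limsup T_n/\ell_n=\infty$ a.s. on $\{\Phi(J)\subset\mathcal O\}$.*

PROOF. The first assertion follows from (4.5) and the Borel–Cantelli lemma.

Suppose that the series diverges. Put $a_n=1\wedge\ell_n^{-\alpha}$, and define $t_n\ge1$ by $t_n^{-\alpha}=a_n/(a_1+\dots+a_n)$. Then $t_n\to\infty$, $t_n/\ell_n\to\infty$ and $\sum t_n^{-\alpha}=\infty$. It suffices to show that $T_n>t_n$ infinitely often, a.s. on $E'=E\cap\{Z_*\le1/\delta\}$.

For an integer $L\geq1$, define $T_n'$ like $T_n$, with $\xi_I^{n+L}$ in place of $\xi_I$. By (4.3) and (4.4) with $\gamma=1$,
$$\mathbb P(|T_n-T_n'|>t_n\mid\mathcal G_{n+L})\le C2^{-L}Z_{n+L}t_n^{-\alpha}.\tag{5.1}$$
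Apply Lemma 4.2 with $\Sigma=\Lambda_n(J)$ and $t=3t_nR^{-m/\alpha}$. Together with (5.1), it gives on $E_n$
$$\mathbb P(T_n'>2t_n\mid\mathcal G_n)\ge(c-C2^{-L}Z_n)t_n^{-\alpha}.$$
Fix $L$ so that $C2^{-L}/\delta\le c/2$. The series $\sum t_n^{-\alpha}$ diverges along some residue class modulo $L$, and $T_n'$ is $\mathcal G_{n+L}$-measurable. By the conditional Borel–Cantelli lemma along this class, $T_n'>2t_n$ infinitely often, a.s. on $E'$.

Let $\tau$ be the first $n\ge N$ such that $T_n'>2t_n$ and $Z_{n+L}\le1/\delta$. Then $\tau<\infty$ a.s. on $E'$, and $\{\tau=n\}\in\mathcal G_{n+L}$. So (5.1) gives
$$\mathbb P(E',\ T_n\le t_n\text{ for all }n\ge N)\le\mathbb P(\tau<\infty,\ T_\tau\le t_\tau)\le C\sup_{n\ge N}t_n^{-\alpha}.$$
The left side increases with $N$ and the right side tends to $0$. Hence the left side vanishes for every $N$. $\square$

END OF THE PROOF OF THEOREM 1.1. Let $d=2$, so that $\eta_c>0$. By (4.5), $\sum_n\mathbb E\|g_n\|_\infty<\infty$. So (4.1) shows that $F$ agrees $\sigma$-a.e. with a continuous function $\tilde F$ such that $\mathbb E\|\tilde F\|_\infty<\infty$. Integration against test functions gives $F_n=\mathbb E[\tilde F\mid\mathcal G_n]$ in the Banach space $C(\partial D)$. By the vector-valued martingale convergence theorem, $F_n\to\tilde F$ uniformly. Thus $F=\tilde F$ everywhere. $\square$

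PROOF OF THEOREM 1.2. Suppose first that the integral converges. Lemma 5.1, applied to $J'$, gives $\max_{\Lambda_n(J')}|c_I|=\epsilon_n2^{-n\eta_c}\ell_n$ with $\epsilon_n\to0$.

If $d=2$, then for $u,u'\in J$ with $|u-u'|\le r$, (4.1) yields
$$|g(u)-g(u')|\le O(r)+C\sum_n\min(1,2^nr)\,\epsilon_n2^{-n\eta_c}\ell_n.$$
If $d\ge3$, take a smooth compactly supported $\chi_0\ge1_{B(0,1)}$. The vanishing moments yield, uniformly in $u\in J$,
$$r^{-m}\int g(u')\chi_0\Big(\frac{u'-u}r\Big)du'\le O(1)+C\sum_n\min(1,(2^nr)^{-m})\,\epsilon_n2^{-n\eta_c}\ell_n.$$
We have $0<\eta_c<1$ in the first case and $-m<\eta_c<0$ in the second. By slow variation, both bounds are therefore $o(r^{\eta_c}\ell(r))$. Multiplication by $P(x_0,\cdot)$, which is Hölder of some order $\theta'\in(\eta_c\vee0,1)$, preserves these estimates. Hence $W_{\partial D}(r)=o(r^{\eta_c}\ell(r))$.

Suppose next that the integral diverges and $X^D(U)>0$. Choose a chart and a cube with $\Phi(J)\subset U\cap\mathcal O$. For $I\in\Lambda_n(J)$ and $n$ large,
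$$|c_I|\le CW_U(C2^{-n})+O(2^{-n\theta'}).$$
For $d=2$ this uses $\int\psi_I=0$, and for $d\ge3$ it uses $|\langle X^D,\phi_I\rangle|\le AX^D(B(z_I,AR))$. Lemma 5.1 gives the result.

Finally, let $d\ge3$. For $\alpha<p<p_c$, (4.5) gives $\sum_n\mathbb E\|g_n\|_p<\infty$, so $f\in L^p(\sigma)$. Suppose that $f$ is in weak $L^{p_c}(U)$, where $X^D(U)>0$. Then
$$X^D(B(y,r))=O(r^{m(1-1/p_c)})=O(r^{2/\alpha})$$
uniformly for $y$ in compact subsets of $U$. This contradicts the integral test with $\ell=1$. $\square$

## 6. Besov regularity

We use the wavelet characterization of Besov spaces [18], together with (4.1) and the stability of these spaces under multiplication by $C_c^\infty$ functions. For $-d\le s\le 2$ it gives two facts. The function $\chi g$ lies in $B^s_{p,q}$ if $(2^{ns}S_n(p))_n\in\ell^q$ for a cube $J$ whose interior contains $\operatorname{supp}\chi$. Conversely, $\chi g\in B^s_{p,q}$ implies this condition for every cube $J\subset\{\chi\ne0\}$. Other values of $s$ follow by monotonicity. Note also that $S_n(p)\le CS_n(p')$ for $p\le p'$.

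The delicate part of Theorem 1.3 is the following endpoint bound.

**LEMMA 6.1.** *If $1\le p<\alpha$, then $\sup_n2^{n\bar\eta}S_n(p)<\infty$ a.s.*

PROOF. We may assume that $p/\alpha>m/d$. Put
$$\|Y\|_n=\Big(R^m\sum_{\Lambda_n(J)}|\xi_I(Y)|^p\Big)^{1/p},\qquad H_n=\|X^D\|_n=2^{n\bar\eta}S_n(p).$$
We condition at the level $k=\lfloor\gamma n\rfloor$, where $\gamma=(\theta-\bar\eta)/(m+\theta)\in(0,1)$.

By (4.2), $|\xi_I^k|\le CR^{\theta-\bar\eta}2^{k(m+\theta)}Z_k\le CZ_k$. By (4.3),
$$\mathbb E[|\xi_I-\xi_I^k|^p\mid\mathcal G_k]\le C\langle X^k,\Gamma_I\rangle^{p/\alpha}.$$
Jensen's inequality and (4.4) then give
$$\mathbb E[H_n\mid\mathcal G_k]\le C(Z_*+Z_*^{1/\alpha}).\tag{6.1}$$

Let $x\in\partial D_k$. By (4.3), $|\xi_I(Y)|^p$ has weak $L^{\alpha/p}(\mathbb N_x)$ norm at most $C\Gamma_I(x)^{p/\alpha}$. This space is normable because $\alpha/p>1$. Summing over $I$ by means of (4.4), we get
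$$\mathbb N_x(\|Y\|_n>t)\le C\epsilon_nt^{-\alpha},\qquad\epsilon_n=2^{-km(\alpha/p-1)}.$$
Consequently $Q=\int X^k(dx)\mathbb N_x$ satisfies
$$Q(\|Y\|_n^2;\|Y\|_n\le1)+Q(\|Y\|_n;\|Y\|_n>1)\le C\epsilon_nZ_k.$$

Let $H_n'$ be the seminorm of the sum of the clusters with $\|Y\|_n\le1$. Then $\mathbb E[|H_n-H_n'|\mid\mathcal G_k]\le C\epsilon_nZ_k$. The Poincaré inequality for Poisson measures ([16], Chapter 18) bounds the variance of a functional by the mean square of its change when one atom is added, integrated against the intensity. Adding such a cluster $Y$ changes $H_n'$ by at most $\|Y\|_n$. So the conditional variance of $H_n'$ is at most $C\epsilon_nZ_k$. It follows that
$$\mathbb E\big|H_n-\mathbb E[H_n\mid\mathcal G_k]\big|\le C\epsilon_n^{1/2}.$$
This is summable in $n$, and (6.1) completes the proof. $\square$

PROOF OF THEOREM 1.3. By (4.5) and the Borel–Cantelli lemma, $S_n(p)=O(2^{-ns})$ for every $s<s(p)$, first for $p$ in a countable dense subset of $(\alpha,\infty]$ containing $\infty$. Monotonicity in $p$ and continuity of $s(\cdot)$ extend this to all $p\ge1$ simultaneously. Together with Lemma 6.1, for a sequence $p\uparrow\alpha$, this proves the first assertion.

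For the converse, choose a cube $J\subset\{\chi\ne0\}$ with $\Phi(J)\subset\mathcal O$. If $p\ge\alpha$, then $2^{ns(p)}S_n(p)\ge T_n$, which is unbounded by Lemma 5.1 with $\ell=1$. So $\chi g\notin B^{s(p)}_{p,\infty}$.

For $p<\alpha$, apply Lemma 4.2 to single indices. On $E_n$, the proportion of $I\in\Lambda_n(J)$ with $|\xi_I|>1$ has conditional mean at least $c$. It is therefore at least $c/2$ with conditional probability at least $c/2$. By (4.6), $\limsup2^{n\bar\eta}S_n(1)>0$ a.s. on $E$. This excludes $s>\bar\eta$, and it excludes $s=\bar\eta$ when $q<\infty$. $\square$

## 7. The multifractal spectrum

We write $h_p(u)$ for $h_p(\Phi(u))$. Since $\Phi$ is $C^2$, this exponent can be computed from $g$ and affine functions on $\mathbb R^m$. The vanishing moments imply that, for every constant $C$,
$$h_1(u)>\eta\quad\Longrightarrow\quad\max\{|c_I|:I\text{ of level }n,\ |u_I-u|\le C2^{-n}\}=o(2^{-n\eta}).\tag{7.1}$$
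We will often use the identity $\alpha(\bar\eta-\eta)=m-\Delta(\eta)$.

**PROPOSITION 7.1.** *Let $p>\alpha$ be admissible, and let $\eta<\bar\eta$, $\eta\notin\{0,1\}$. Almost surely, $\{u\in J:h_p(u)<\eta\}$ is empty if $\eta<\eta_c$, and has dimension at most $\Delta(\eta)$ otherwise. A fixed point a.s. does not belong to this set.*

PROOF. For a large constant $A'$ and $v\in2^{-n}\mathbb Z^m$, set
$$L_{n,v}=\sum_{j\ge n}2^{-(j-n)m/p}\Big(\sum_{I\in\Lambda_j(J'),\,|u_I-v|\le A'2^{-n}}|c_I|^p\Big)^{1/p}.$$
By Lemma 4.1,
$$\|L_{n,v}\|_{\alpha,\infty}\le C2^{-n\bar\eta}\sum_{j\ge n}2^{-(j-n)s(p)}\le C2^{-n\bar\eta}.$$
Call $(n,v)$ bad if $L_{n,v}>2^{-n\eta}$. This has probability at most $C2^{-n(m-\Delta(\eta))}$, so the expected number of bad pairs of level $n$ is at most $C2^{n\Delta(\eta)}$.

Let $v_n(u)$ be a grid point nearest to $u$. By a first moment covering argument, the set of $u\in J$ for which $(n,v_n(u))$ is bad infinitely often has all the properties claimed. It remains to show that $h_p(u)\ge\eta$ for every other $u\in J$. For such a point, $L_{n,v_n(u)}\le C2^{-n\eta}$ for all $n\geq n_1$, with $C$ depending on the point and the sample path.

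Let $l\in\{0,1,2\}$ be the smallest nonnegative integer above $\eta$. Let $a_j$ be the Taylor polynomial of $g_j$ at $u$ of degree $l-1$, with $a_j=0$ if $l=0$. On $B(u,2^{-j})$, the derivatives of $g_j$ of order $i\le2$ are $O(2^{j(i-\eta)})$. Hence $\sum a_j$ converges to an affine function, and on $B(u,2^{-n})$
$$\sum_{j<n}|g_j-a_j|\le C\sum_{j<n}2^{j(l-\eta)}2^{-nl}\le C2^{-n\eta},\qquad\sum_{j\ge n}|a_j|\le C2^{-n\eta}.$$
The wavelets of each level have bounded overlap. So the $L^p$ mean of $\sum_{j\ge n}g_j$ over this ball is at most $CL_{n,v_n(u)}\le C2^{-n\eta}$. Since $g_0$ is $C^2$, (4.1) gives $h_p(u)\ge\eta$. $\square$

**PROPOSITION 7.2.** *Almost surely, $h_1\le\bar\eta$ everywhere on $\mathcal O$.*

PROOF. Take $\eta\in(\bar\eta,2)$ with $\eta-\bar\eta<\bar\eta/\beta$, and an integer $k$ with $k(\eta-\bar\eta)>m$. For $I\in\Lambda_n(J)$, choose $k$ indices $I_1,\dots,I_k$ of level $n$ whose wavelets have disjoint supports within distance $C_kR$ of $u_I$. Put $\Xi=(\xi_{I_1},\dots,\xi_{I_k})$.

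For a unit vector $e\in\mathbb R^k$, the function $\sum e_j\phi_{I_j}$ belongs to $\mathcal T(z_I,R,A_k)$. Note that $2/\beta-(m+2)/\alpha=\bar\eta/\beta$. So the cluster representation and (2.4) give, on $E_n$ and for $|\tau|\le cR^{-\bar\eta/\beta}$,
$$\big|\mathbb E[e^{i\tau\cdot\Xi}\mid\mathcal G_n]\big|=\exp\Big(-\int X^n(dx)\,\mathbb N_x\Big(1-\cos\sum_j\tau_j\xi_{I_j}(Y)\Big)\Big)\le e^{-c|\tau|^\alpha}.$$
Esseen's inequality [11] states that any random vector $\Xi$ in $\mathbb R^k$ satisfies
$$\mathbb P(\max_j|\Xi_j|\le t)\le C_kt^k\int_{|\tau|\le1/t}|\mathbb Ee^{i\tau\cdot\Xi}|\,d\tau.$$
Apply it conditionally with $t=R^{\eta-\bar\eta}$. For large $n$ we obtain
$$\mathbb P\Big(E_n,\ \max_j|c_{I_j}|\le2^{-n\eta}\Big)\le CR^{k(\eta-\bar\eta)}.$$
This bound is summable over all $n$ and $I\in\Lambda_n(J)$. Thus a.s. on $E$, for all large $n$, every point of $J$ lies within $C2^{-n}$ of some $u_I$ of level $n$ with $|c_I|>2^{-n\eta}$. By (7.1), $h_1\le\eta$ on $J$. Let $\eta\downarrow\bar\eta$. $\square$

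For the lower bound on dimensions we use the mass transference principle of Beresnevich and Velani ([5], Theorem 2). Let $0<\Delta<m$ and $r_i\to0$. If $\limsup B(u_i,r_i^{\Delta/m})$ has full Lebesgue measure in $\mathbb R^m$, then $\limsup B(u_i,r_i)$ has infinite Hausdorff measure $\mathcal H^\Delta$ in every ball. If the hypothesis holds only in a cube $J$, the conclusion holds for balls in the interior of $J$. To see this, add to the family the balls $B(v,2^{-n})$ with $v\in2^{-n}\mathbb Z^m\setminus J$.

**PROPOSITION 7.3.** *Almost surely on $\{\Phi(J)\subset\mathcal O\}$, for all $\eta\in[\eta_c,\bar\eta)$,*
$$\mathcal H^{\Delta(\eta)}(\{u\in J:h_1(u)\le\eta\})=\infty.$$

PROOF. Say that $I\in\Lambda_n(J)$ is $\eta$-large if $|c_I|>2^{-n\eta}$. Fix $u\in J$ and a rational $\eta\in(\eta_c,\bar\eta)$. Apply Lemma 4.2 with
$$\Sigma=\{I\in\Lambda_n(J):|u_I-u|<2^{-n\Delta(\eta)/m}\},\qquad t=2^{n(\bar\eta-\eta)}.$$
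Here $|\Sigma|\ge c2^{n(m-\Delta(\eta))}=ct^\alpha$. By (4.6), a.s. on $E$ the set $\Sigma$ contains an $\eta$-large index for infinitely many $n$.

By Fubini's theorem, the following therefore holds a.s. on $\{\Phi(J)\subset\mathcal O\}$, for all rational $\eta\in(\eta_c,\bar\eta)$:

$(*)$ Almost every $u\in J$ lies in infinitely many balls $B(u_I,2^{-n\Delta(\eta)/m})$, where $I$ is $\eta$-large and $n$ is its level.

The rest of the argument is deterministic. Let $\eta\in(\eta_c,\bar\eta)$ be arbitrary, and take rationals $\eta_j<\bar\eta$ decreasing to $\eta$. By $(*)$, there is a finite family $\mathcal I_j$ of $\eta_j$-large indices, of levels at least $j$, whose balls $B(u_I,2^{-n\Delta(\eta_j)/m})$ cover $J$ up to measure $2^{-j}$. These balls grow when $\eta_j$ is replaced by $\eta$. So almost every point of $J$ lies in infinitely many balls $B(u_I,2^{-n\Delta(\eta)/m})$ with $I\in\bigcup_j\mathcal I_j$.

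By mass transference, the points of $J$ that lie in infinitely many of the balls $B(u_I,2^{-n})$, $I\in\bigcup_j\mathcal I_j$, form a set of infinite $\mathcal H^{\Delta(\eta)}$-measure. By (7.1), such a point has $h_1\le\eta_j$ for every $j$.

For $\eta=\eta_c$, take rationals $\eta_j\downarrow\eta_c$. By $(*)$, the union of the balls $B(u_I,2^{-n})$ over $\eta_j$-large indices of level at least $j$ is open and dense in $J$. By Baire's theorem, the intersection of these unions is dense in $J$, hence infinite. On it $h_1\le\eta_c$, by (7.1). $\square$

PROOF OF THEOREM 1.4. Apply Proposition 7.1 for all rational $\eta<\bar\eta$ other than $0$ and $1$, and for a countable cofinal set of admissible $p>\alpha$. By monotonicity, a.s. for every admissible $p$ we have $h_p\ge\eta_c$ everywhere and
$$\dim\{h_p\le\eta\}\le\Delta(\eta),\qquad\eta\in[\eta_c,\bar\eta].$$
(For $\eta=\bar\eta$ this is trivial, since $\Delta(\bar\eta)=m$.) Together with Proposition 7.2, this proves (a), the upper bound in (b), and the assertion about a fixed point.

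For $\eta\in(\eta_c,\bar\eta]$, the set
$$\mathcal N_\eta=\{y:h_p(y)<\eta\text{ for some admissible }p\}$$
is a countable union of sets of dimension less than $\Delta(\eta)$. So it is $\mathcal H^{\Delta(\eta)}$-null. The set $\mathcal N_{\eta_c}$ is empty.

Now let $X^D(U)>0$, and choose a chart and a cube with $\Phi(J)\subset U\cap\mathcal O$. The set $\{y\in\Phi(J):h_1(y)\le\eta\}$ has positive $\mathcal H^{\Delta(\eta)}$-measure, by Proposition 7.3 if $\eta<\bar\eta$ and by Proposition 7.2 if $\eta=\bar\eta$. Removing $\mathcal N_\eta$ does not change this measure. At every remaining point, $\eta\le h_p\le h_1\le\eta$ for all admissible $p$. This proves (b). $\square$

## APPENDIX

PROOF OF LEMMA 2.2. We use (2.1) throughout. Its first bound and the symmetry of $G$ give
$$\int_{B(x,r)\cap D}G(x,w)\,dw\le C\rho(x)r.\tag{A.1}$$

(a) Let $r=|x-z|$. By (A.1), the ball $B(x,r/2)$ contributes at most $C\rho(x)r^{1-m\alpha}$. Outside this ball, $|x-w|\ge c(r+|w-z|)$ and $\rho(w)\le|w-z|$. The remaining contribution is thus at most
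$$C\rho(x)\int_0^\infty\frac{t^{d-m\alpha}}{(r+t)^d}\,dt=C\rho(x)r^{1-m\alpha}.$$
The integral converges because $1<m\alpha<d+1$. The second inequality is our assumption $d<1+2/\beta$.

(b) Let $r=R+|x-z|$. On $B(x,r/4)$ we have $b^\gamma\le C(R/r)^{d+1}$, so by (A.1) this ball contributes at most $C\rho(x)R^{d+1}r^{-d}$. The complement contributes at most
$$C\rho(x)r^{-d}\int_{\mathbb R^d}|w-z|\,b(w)^\gamma\,dw\le C\rho(x)r^{-d}R^{d+1},$$
since $\gamma>d+1$. Recall that $d+1=m+2$.

(c) The bound on $G(1_{B(z,2LR)})(x)$ follows from (A.1) and $\rho(x)\le LR$. For $|w-z|\ge2LR$ we have $G(x,w)\le C\rho(x)|w-z|^{1-d}$. Hence
$$G(b^{m\alpha}1_{B(z,2LR)^c})(x)\le C\rho(x)\int_{2LR}^\infty(R/t)^{m\alpha}\,dt\le C\rho(x)RL^{1-m\alpha}.$$
Since $b\le1$, adding these two bounds gives the estimate for $G(b^{m\alpha})(x)$. $\square$
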